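\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\dl}{\operatorname{dl}}

\title{Adaptive Fully Dynamic $k$-Center Clustering with\\
Worst-Case Guarantees: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much machinery does it take to maintain a constant-factor approximate
$k$-center solution with $\tilde O(k)$ \emph{worst-case update time} and
constant \emph{worst-case recourse} against an \emph{adaptive adversary}?
Grilnberger and Skarlatos (2026) showed that these guarantees can be met
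together. Their proof builds a sparsifier in three stages and then modifies the
consistent $k$-center algorithm of Forster and Skarlatos [SODA~'25].

We give a short, self-contained proof of their theorem by replacing both
subroutines. In our sparsifier every point has a deadline, which background jobs
extend according to a fixed timetable. In our consistent algorithm every center
remembers one location, and an update consists of three greedy steps. The result
is a $36$-approximation with $O(k\log n\log\frac nk)$ worst-case update time and
$O(1)$ worst-case recourse.
\end{abstract}

\section{Introduction}

The $k$-center problem asks for at most $k$ \emph{centers} in a set $P$ of $n$
points of a metric space, so that the largest distance from a point to its
nearest center is as small as possible. In the \emph{fully dynamic} version, an
adversary inserts and deletes points one at a time. An algorithm is then judged
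by its \emph{approximation ratio}, its \emph{update time}, and its
\emph{recourse}, which counts the centers that change in an update. Ideally the
last two bounds hold for every single update, and all three survive an
\emph{adaptive} adversary who watches the algorithm and its random choices.

\subsection{Related Work}

Update time was studied in~\cite{CGS18,BEF23}. Constant worst-case recourse,
with update time polynomial in $n$, was obtained in~\cite{LHG24} and reduced to
a single swap by Forster and Skarlatos~\cite{FS25}. Bhattacharya, Costa,
Farokhnejad, Lattanzi, and Parotsidis~\cite{BCF25} optimized all three measures,
with expected amortized bounds against an oblivious adversary. They run a
near-linear time algorithm on a small bicriteria solution, which comes from the
dynamic version~\cite{BCLP23} of the sampling algorithm of Mettu and
Plaxton~\cite{MP04}.

Within this framework, Grilnberger and Skarlatos~\cite[Theorem~1.5]{GS26}
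achieved an $O(1)$-approximation with $\tilde O(k)$ worst-case update time and
$O(1)$ worst-case recourse against an adaptive adversary. Fan~\cite{Fan26} has
since used their rebuilding schedule for $k$-median. The proof in~\cite{GS26} is
long. It designs one bicriteria algorithm for recourse and another for update
time, and then merges them. In the latter, every level has a process that
rebuilds all deeper levels and restarts their processes. Finally, it speeds up
the algorithm of~\cite{FS25}, which has three kinds of clusters and shifts
centers along alternating sequences, and it relies on that paper's correctness
analysis.

\begin{center}
\fbox{Does the theorem of~\cite{GS26} have a short proof from first principles?}
\end{center}

\subsection{Our Contributions}

We give such a proof. We keep the division into two subroutines and replace each
of them. The notation is defined in Section~\ref{sec:prelim}.

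\begin{theorem}\label{thm:bicr}
Against an adaptive adversary, a randomized algorithm can maintain a set
$Q\subseteq P$ such that:
\begin{itemize}
\item $|Q|=O(k\log\frac nk)$, and $\cost(Q,P)\le 4R^*(P)$ with high probability.
\item Every update takes $O(k\log n\log\frac nk)$ time.
\item Every update changes $O(1)$ points of $Q$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:linear}
For a set $Q$ under insertions and deletions, a deterministic algorithm can
maintain a set $S\subseteq Q$ of $\min(k,|Q|)$ centers such that:
\begin{itemize}
\item $\cost(S,Q)\le 32R^*(P)$ for every finite $P\supseteq Q$.
\item Every update takes $O((|Q|+1)\log(2k))$ time.
\item Every update adds at most two centers and removes at most two.
\end{itemize}
\end{theorem}

Together they give the main theorem of~\cite{GS26}, in the following explicit
form.

\begin{theorem}\label{thm:main}
For every $k\ge1$ and every metric space, a randomized fully dynamic algorithm
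can maintain at most $k$ centers in $P$ that form a $36$-approximate $k$-center
solution with high probability against an adaptive adversary. On every
execution, each update takes $O(k\log n\log\frac nk)$ time and has recourse
$O(1)$.
\end{theorem}

\subsubsection{Further Remarks on Our Contributions}

The proof uses no earlier result on clustering, and the algorithm needs no bound
on $n$ or on the aspect ratio. Theorem~\ref{thm:bicr} improves its counterpart
in~\cite{GS26} by factors of $2$ in cost, $\log n$ in size, and $\log\frac nk$
in time. Theorem~\ref{thm:linear} makes two swaps where its counterpart makes
one, which has no bearing on the main theorem.

\paragraph{Ideas taken from earlier work.}
The composition of the subroutines is from~\cite{BCF25}. Lemma~\ref{lem:cover}
is the sampling step of~\cite{MP04}, with the repeated trials of~\cite{BCF25}.
That this step tolerates a number of updates proportional to its input size is
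the insight of~\cite{BCLP23}. Rebuilding in the background is
classical~\cite{Ove83}, and~\cite{GS26} already use one process per level and
introduce new representatives gradually. In the second subroutine, the single
radius that governs both separation and coverage follows~\cite{CCFM97,FS25}, the
ordering of the centers follows~\cite{FS25}, and the farthest-point step is
from~\cite{Gon85}. Both~\cite{LHG24} and~\cite{FS25} exploit that the points
uncovered by one deletion are close to each other. The simplification comes from
the deadlines, the timetable and the matching of Section~\ref{sec:bicr}, and
from the anchors and the seniority invariant of Section~\ref{sec:linear}.

\subsection{Structure of the Paper}

Section~\ref{sec:overview} explains the ideas and Section~\ref{sec:prelim} fixes
the model. Sections~\ref{sec:bicr} and~\ref{sec:linear} prove
Theorems~\ref{thm:bicr} and~\ref{thm:linear}, and Section~\ref{sec:together}
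deduces Theorem~\ref{thm:main}.

\section{Technical Overview}\label{sec:overview}

\subsection{The Bicriteria Approximation Algorithm}

Given $\Theta(T)$ points, sampling puts most of them into $O(k)$ clusters whose
diameter stays within a constant factor of the optimum for the next $3T$
updates. We record this promise as a \emph{deadline} on each clustered point.
For geometrically growing periods $T$, a job runs once every $T$ updates and
clusters the points whose deadline is less than $3T$ away. Only $O(T)$ points
are this urgent, because a job of period $2T$ has dealt with the others. The
jobs of the shortest period have $O(k)$ urgent points and turn them into
singletons. Thus no deadline is missed, and no job is ever restarted.

For the recourse, the jobs take turns in releasing their clusters. The
representatives are chosen by a maximal matching between points and clusters, so
a deleted point has only one cluster to hand over, however many contain it.

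\subsection{The Near-Linear Time Algorithm}

When a center is deleted, the ball around it may contain many uncovered points
that are pairwise well separated. We promote just one of them, and let it
remember the old center as its \emph{anchor}. The new center is responsible for
its own ball and for the ball around its anchor. If it is deleted in turn, the
two balls are repaired separately. A ball is passed on without moving or
growing, so errors do not accumulate. If this leaves $k+1$ centers, a rule based
on age finds one that can be dropped.

\section{Preliminaries}\label{sec:prelim}

The points come from a fixed metric space $(\mathcal X,\dist)$. The distance
between any two points seen so far, including deleted ones, can be evaluated in
constant time, as in the background rebuilds of~\cite{GS26}. Let
$\dist(p,S)=\min_{c\in S}\dist(p,c)$, which is $\infty$ for $S=\emptyset$, and
let $\cost(S,P)=\max_{p\in P}\dist(p,S)$, which is $0$ for $P=\emptyset$. The
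optimal cost $R^*(P)$ is the minimum of $\cost(S,P)$ over all $S\subseteq P$
with $|S|\le k$. We use only the following property of it, which comes from
assigning each point to a nearest optimal center.

\begin{observation}\label{obs:opt}
The set $P$ can be partitioned into at most $k$ sets of diameter at most
$2R^*(P)$.
\end{observation}

The set $P$ starts empty; a given initial set is inserted point by point during
preprocessing. Update $t\ge1$ happens at \emph{time} $t$ and results in the set
$P_t$. A reinserted point counts as a new point. We put $n_t=\max(|P_t|,2k)$ and
write $n$ for its current value. The \emph{recourse} of an update is the size of
the symmetric difference of the solutions before and after it.

The adversary sees the whole state of the algorithm and all random choices made
so far. Fix any constant $\gamma\ge1$. A guarantee holds \emph{with high
probability} if, for all $t$ and $N$, the probability that it fails at time $t$
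while $n_t\ge N$ is at most $N^{-\gamma}$. (The parameter $N$ is needed because
$n_t$ is itself random under an adaptive adversary.)

\section{Fully Dynamic Bicriteria Approximation with Worst-Case Guarantees}
\label{sec:bicr}

This section proves Theorem~\ref{thm:bicr}.

\subsection{The Sampling Step}

For a finite set $U$ and an integer $z\ge1$, let $D_z(U)$ be the least $D\ge0$
such that all but at most $z$ points of $U$ can be partitioned into at most $k$
sets of diameter at most $D$. Observation~\ref{obs:opt} gives
\begin{equation}\label{eq:robust}
D_z(U)\le 2R^*(P)\qquad\text{for every $P$ with }|U\setminus P|\le z.
\end{equation}

\begin{lemma}\label{lem:cover}
Given integers $z,\lambda\ge1$ and a set $U$ with $|U|\le5z$, one can compute in
$O(\lambda kz)$ time at most $5k$ disjoint subsets of $U$ that together miss at
most $2z$ points of $U$. With probability at least $1-e^{-\lambda}$, all of them
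have diameter at most $2D_z(U)$.
\end{lemma}

\begin{proof}
If $|U|\le2z$, return no set. Otherwise, a \emph{trial} draws $5k$ independent
uniform samples from $U$, discards the $2z$ points farthest from the sample set,
and groups the other points by their nearest sample. Its \emph{radius} is the
largest distance from a grouped point to its sample. With linear-time selection,
a trial takes $O(kz)$ time. We run $\lambda$ trials and return the groups of the
one with the smallest radius.

Fix sets $G_1,G_2,\dots$ that attain $D_z(U)$. In one trial, the expected total
size of the sets $G_i$ that receive no sample is
\[
\sum_i|G_i|\Bigl(1-\frac{|G_i|}{|U|}\Bigr)^{5k}
\le\sum_i|G_i|\,e^{-k|G_i|/z}\le k\cdot\frac{z}{ek}=\frac ze,
\]
since $xe^{-ax}\le 1/(ea)$ for $a>0$. By Markov's inequality, this total is at
most $z$ with probability at least $1-1/e$. In that case at most $2z$ points are
farther than $D_z(U)$ from the sample set, so the radius is at most $D_z(U)$.
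The diameter of a group is at most twice the radius.
\end{proof}

\subsection{The Fully Dynamic Algorithm}

The algorithm keeps a family of \emph{open clusters}, which are possibly
overlapping subsets of $P$, and a \emph{deadline} $\dl(p)$ for every $p\in P$.
Deadlines never decrease.

\paragraph{Point updates.}
When $p$ is inserted at time $t$, we open the cluster $\{p\}$ and set
$\dl(p)=t+3T_0$, where $T_0=6k$. This cluster is closed at time $t+3T_0+1$. A
deleted point is removed from all stored clusters, whether open or not. After
either kind of update, the running jobs do their share of work, and then new
jobs start, as follows.

\paragraph{Jobs.}
\emph{Level} $j\ge0$ has period $T_j=6k\cdot2^j$. Its \emph{turns} are the times
that are odd multiples of $2^j$. Every time is a turn of exactly one level, and
any $T_j/3$ consecutive times include exactly $k$ turns of level $j$.

For each multiple $s\ge0$ of $T_j$, \emph{job} $(j,s)$ starts at the end of time
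$s$, except that it is skipped if $j\ge1$ and $|P_s|\le6T_j$. Its input is the
set
\[
U=\{p\in P_s:\dl(p)<s+3T_j\},
\]
frozen at that moment. The job has four stages of $T_j/3$ updates each. The
first three fill the interval $(s,s+T_j]$, and the fourth begins at time
$s+3T_j+1$.
\begin{enumerate}
\item \textbf{Compute.} If $j=0$, make every point of $U$ a singleton cluster.
If $j\ge1$, compute clusters by Lemma~\ref{lem:cover} with $z=3T_j$ and
$\lambda=\lceil(\gamma+1)\ln(2n_s)\rceil$. Store the clusters, leaving out
deleted points.
\item \textbf{Open.} Open these clusters, up to $90$ in each turn of level $j$.
\item \textbf{Renew.} Set $\dl(p)\gets\max(\dl(p),s+3T_j)$ for every point $p$
in these clusters.
\item \textbf{Close.} Close and discard these clusters, up to $90$ in each turn
of level $j$.
\end{enumerate}
The work of Compute and of Renew is spread evenly over the respective stage. The
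job is well defined if $|U|\le15T_j$, which Lemma~\ref{lem:input} will confirm:
then Lemma~\ref{lem:cover} applies for $j\ge1$, and on every level the job has
at most $15T_0=90k$ clusters.

\paragraph{The solution.}
Consider the bipartite graph that joins each point of $P$ to the open clusters
containing it. We keep a maximal matching in this graph, and $Q$ is the set of
matched points. A new point is isolated until its singleton is opened, so the
relevant \emph{events} are the opening of a cluster, the closing of a cluster,
and the deletion of a point. After an event, every edge that violates maximality
is incident to one vertex: the new cluster, or the former partner of the removed
vertex. We match this vertex to an unmatched neighbor if it has one. Hence an
event changes at most two points of $Q$.

\subsection{Analysis of the Fully Dynamic Algorithm}

By construction, if job $(j,s)$ is skipped or has completed Renew, then
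\begin{equation}\label{eq:goal}
\bigl|\{p\in P_s\cap P:\dl(p)<s+3T_j\}\bigr|\le
\begin{cases}6T_j&\text{if }j\ge1,\\ 0&\text{if }j=0.\end{cases}
\end{equation}

\subsubsection{Size of the Bicriteria Approximate Solution}

\begin{lemma}\label{lem:input}
The input $U$ of every job $(j,s)$ has at most $15T_j$ points.
\end{lemma}

\begin{proof}
By induction on $s$, all earlier jobs are well defined. If $s<2T_j$, then
$|U|\le s<2T_j$. Otherwise, one of $s-2T_j$ and $s-3T_j$ is a nonnegative
multiple $s'$ of $T_{j+1}=2T_j$. Job $(j+1,s')$ is skipped or completes Renew by
time $s'+T_{j+1}\le s$. Since $s'+3T_{j+1}\ge s+3T_j$, inequality~\eqref{eq:goal}
shows that $U$ contains at most $6T_{j+1}=12T_j$ points of $P_{s'}$. At most
$3T_j$ points were inserted after time $s'$.
\end{proof}

\begin{lemma}\label{lem:size}
At any time $t$, there are $O(\log\frac{n_t}k)$ running jobs and
$O(k\log\frac{n_t}k)$ stored clusters. In particular,
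$|Q|=O(k\log\frac{n_t}k)$. Each running job $(j,s)$ satisfies $n_s=O(n_t)$, and
also $n_t\le2n_s$ if $j\ge1$.
\end{lemma}

\begin{proof}
A job of level $j$ lasts fewer than $4T_j$ updates. So each level has at most
four running jobs, and each of them has $|n_t-n_s|<4T_j$. For $j=0$ this gives
$n_s=O(n_t)$, as $n_t\ge2k$. For $j\ge1$ we have $n_s>6T_j$, and therefore
$n_s/3\le n_t\le2n_s$ and $T_j<n_t$. The last inequality leaves
$O(\log\frac{n_t}k)$ levels. Every job has at most $90k$ clusters, and at most
$3T_0+1$ further clusters come from insertions. The points of $Q$ are matched to
distinct clusters.
\end{proof}

\subsubsection{Cost of the Bicriteria Approximate Solution}

\begin{lemma}\label{lem:deadline}
At the end of time $t$, every $p\in P_t$ has $\dl(p)\ge t$.
\end{lemma}

\begin{proof}
If $p$ was inserted at time $t-3T_0$ or later, its first deadline suffices.
Otherwise $p\in P_s$ for the multiple $s$ of $T_0$ in $(t-2T_0,t-T_0]$. Job
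$(0,s)$ has completed Renew, so $\dl(p)\ge s+3T_0>t$ by~\eqref{eq:goal}.
\end{proof}

\begin{lemma}\label{lem:cost}
With high probability, $\cost(Q,P_t)\le4R^*(P_t)$ at the end of time $t$.
\end{lemma}

\begin{proof}
Say that a job $(j,s)$ with $j\ge1$ and input $U$ \emph{fails} if it computes a
cluster of diameter greater than $2D_{3T_j}(U)$. Call it \emph{relevant} if
$t-3T_j\le s<t$.

Suppose that no relevant job fails, and let $p\in P_t$. Let $C$ be the cluster
that gave $p$ its current deadline. It was open when the deadline was set, and
it stays open through time $\dl(p)$. By Lemma~\ref{lem:deadline}, it is open
now. Either $C=\{p\}$, or $C$ comes from a job $(j,s)$ with $j\ge1$ and
$s+3T_j=\dl(p)\ge t$. Such a job is relevant, and its input satisfies
$|U\setminus P_t|\le t-s\le3T_j$. By~\eqref{eq:robust}, the diameter of $C$ is
at most $4R^*(P_t)$. As the matching is maximal, $p$ or $C$ is matched. Either
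way $C$ contains a point of $Q$, so $\dist(p,Q)\le4R^*(P_t)$.

It remains to bound the probability. Whether a job fails depends only on its
input and its samples, and the input is frozen before any sample is drawn. So,
given any history up to the start of job $(j,s)$, and whatever the adversary
does later, the job fails with probability at most $(2n_s)^{-\gamma-1}$. If
$n_t\ge N$, then every relevant job that was started has $2n_s\ge N$ by
Lemma~\ref{lem:size}, as well as $n_s>6T_j$. These two conditions are determined
when the job starts. The probability that it meets them and fails is thus at
most $N^{-\gamma}/(12T_j)$. Each level has at most three relevant jobs, so a
union bound gives $N^{-\gamma}\sum_{j\ge1}3/(12T_j)\le N^{-\gamma}$.
\end{proof}

\subsubsection{Finishing the Proof of Theorem~\ref{thm:bicr}}

\begin{proof}[Proof of Theorem~\ref{thm:bicr}]
Lemmas~\ref{lem:size} and~\ref{lem:cost} bound the size and the cost.

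\emph{Recourse.} The current time is a turn of just one level. On that level, at
most one job is in its Open stage and at most one is in its Close stage, which
gives at most $180$ events. The update itself and the closing of an old
insertion singleton give at most two more. Hence $O(1)$ points of $Q$ change.

\emph{Update time.} We keep $P$ in a balanced search tree ordered by deadline,
and modify it by copying the $O(\log n)$ affected nodes instead of overwriting
them (path copying, see~\cite{DSST89}). A job freezes its input by keeping the
current root, and reads off $U$ during Compute. Each cluster is a balanced
search tree of its members, and the insertion singletons wait in a queue to be
closed.

By Lemmas~\ref{lem:cover}--\ref{lem:size}, Compute and Renew take
$O(kT_j\log n)$ time on level $j$. This is $O(k\log n)$ per update for each of
the $O(\log\frac nk)$ running jobs. Only level $0$ and the levels with $T_j<n$
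are checked for new jobs. Deleting a point, or finding an unmatched neighbor of
a point, takes one search in each of the $O(k\log\frac nk)$ clusters. To find an
unmatched neighbor of a cluster, we inspect at most $|Q|+1$ of its members. As
there are $O(1)$ events, the update takes $O(k\log n\log\frac nk)$ time. The
bounds on size, recourse and time hold whether or not jobs fail.
\end{proof}

\section{Fully Dynamic $k$-Center Clustering in Near-Linear Time}
\label{sec:linear}

This section proves Theorem~\ref{thm:linear}. Here $Q$ is an arbitrary dynamic
point set.

\subsection{The Fully Dynamic Algorithm}

\paragraph{State of the algorithm.}
We keep the centers $S\subseteq Q$, a radius $r\ge0$, and an \emph{anchor}
$a(c)\in\mathcal X$ for each center $c$. An anchor need not belong to $Q$.
Initially $Q=S=\emptyset$ and $r=0$.

The centers are ordered by age, that is, by the moment they last entered $S$. A
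center is \emph{junior} if an older center lies within distance $r$ of it, and
\emph{senior} otherwise. As long as $r$ is unchanged, adding or removing other
centers never makes a senior center junior. A center $c$ \emph{serves} a point
$q$ if
\[
\dist(q,c)\le r,\qquad\text{or}\qquad
c\text{ is senior and }\dist\bigl(q,\{c,a(c)\}\bigr)\le2r.
\]
Algorithm~\ref{alg:update} maintains two invariants.
\begin{itemize}
\item[(I1)] Distinct centers are at distance at least $r/4$, and
$\dist(c,a(c))\le2r$ for every center $c$.
\item[(I2)] Every point of $Q$ is served by some center.
\end{itemize}
By the triangle inequality, they imply
\begin{equation}\label{eq:4r}
\cost(S,Q)\le4r.
\end{equation}

\begin{algorithm}[H]
\caption{\textsc{Point Update}}\label{alg:update}
\begin{algorithmic}[1]
\Function{Repair}{$x$}
  \If{some $q\in Q$ has $\dist(q,x)\le2r$ and $\dist(q,S)>r$}
    \State add one such $q$ to $S$, with $a(q)\gets x$
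  \EndIf
\EndFunction
\Statex
\Function{Update}{$p$} \Comment{$Q$ has already been updated}
  \If{$p$ was inserted} \Comment{Step 1: repair}
    \State \Call{Repair}{$p$}
  \ElsIf{$p\in S$}
    \State remove $p$ from $S$; \Call{Repair}{$p$}; \Call{Repair}{$a(p)$}
  \EndIf
  \If{$|S|=k+1$} \Comment{Step 2: evict}
    \If{no center is junior}
      \State $r\gets4\delta$, where $\delta$ is the least distance between two
      centers
    \EndIf
    \State remove the oldest junior center from $S$
  \EndIf
  \If{$|S|<\min(k,|Q|)$} \Comment{Step 3: fill}
    \State let $q\in Q$ be a point farthest from $S$
    \If{$\dist(q,S)<r$}
      \State $r\gets\dist(q,S)$, and $a(c)\gets c$ for all $c\in S$
    \EndIf
    \State add $q$ to $S$, with $a(q)\gets q$
  \EndIf
\EndFunction
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of the Fully Dynamic Algorithm}

\begin{lemma}\label{lem:inv}
If \textup{(I1)} and \textup{(I2)} hold before an update, then they hold after
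each of the three steps.
\end{lemma}

\begin{proof}
\emph{Step 1.} A center added by \textsc{Repair}$(x)$ is farther than $r$ from
all other centers and within $2r$ of its anchor. So it is senior, and (I1) is
preserved. After the call, every point of $Q$ within $2r$ of $x$ is served:
either $x$ is the anchor of a new senior center, or all these points were within
$r$ of $S$ already. The only points that can lack service before the calls are
an inserted point $p$, or the points served by a deleted center $p$. The latter
lie within $2r$ of $p$ or of $a(p)$. Hence (I2) is restored.

\emph{Step 2.} If no center is junior, then $\delta>r$. By~\eqref{eq:4r}, every
point is within the new radius $4\delta$ of $S$, so (I2) holds for this radius.
So does (I1), by the choice of $\delta$ and because the radius grows. The
younger center of a closest pair is now junior.

In either case there is an oldest junior center $b$. Some older center $c$ lies
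within $r$ of $b$, and $c$ is senior by the choice of $b$. Being junior, $b$
serves only points within $r$ of itself. These are within $2r$ of $c$, so $c$
serves them too. Removing $b$ therefore preserves both invariants.

\emph{Step 3.} Here $Q\ne\emptyset$, so $S\ne\emptyset$ by (I2). If $r$ is
lowered, its new value is $\cost(S,Q)$, which gives (I2). The separation required
by (I1) only becomes weaker, and the anchors are reset. Whether or not $r$ is
lowered, we now have $\dist(q,S)\ge r$, so adding $q$ preserves both invariants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
\emph{Size and recourse.} Suppose that $|S|=\min(k,|Q|)$ before an update. After
an insertion, Step~1 adds at most one center. After the deletion of a center, it
removes one and adds at most two. Thus $\min(k,|Q|)-1\le|S|\le k+1$ after
Step~1, and the lower bound is attained only if no center was added. Steps~2
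and~3 then restore $|S|=\min(k,|Q|)$. In total, at most two centers enter and at
most two leave.

\emph{Cost.} The invariants hold initially, and hence always by
Lemma~\ref{lem:inv}. Let $R=\cost(S,Q)$ and assume $R>0$, so that $|S|=k$. By
(I1) and~\eqref{eq:4r}, the centers and a farthest point of $Q$ form $k+1$
points of $P$ at pairwise distance at least $\min(r/4,R)\ge R/16$. Two of them
lie in the same set of Observation~\ref{obs:opt}. Hence $R\le32R^*(P)$.

\emph{Update time.} Every point of $Q$ keeps its distances to the centers in a
balanced search tree. Every center keeps a second tree with its distances to the
older centers. When a point enters or leaves $Q$ or $S$, updating these trees
takes $O((|Q|+1)\log(2k))$ time. Their minima give all values $\dist(q,S)$, the
junior centers, and $\delta$. The rest of Algorithm~\ref{alg:update} is a
constant number of scans of $Q$.
\end{proof}

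\subsection{Putting Everything Together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Maintain $Q\subseteq P$ by Theorem~\ref{thm:bicr}. After each update, pass the
$O(1)$ changes of $Q$ one at a time to the algorithm of
Theorem~\ref{thm:linear}, and output its set $S\subseteq Q\subseteq P$ of at
most $k$ centers. Each change of $Q$ alters $O(1)$ centers and takes
$O(k\log\frac nk\log(2k))$ time. Since $2k\le n$, every update has recourse
$O(1)$ and takes $O(k\log n\log\frac nk)$ time in total. The second algorithm is
deterministic, so it reveals nothing that the adversary of
Theorem~\ref{thm:bicr} does not already know. With high probability,
\[
\cost(S,P)\le\cost(Q,P)+\cost(S,Q)\le4R^*(P)+32R^*(P)=36R^*(P).\qedhere
\]
\end{proof}

\end{document}
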